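\documentclass[prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Crossover from Two- to Three-Dimensional Quantum Turbulence:\\ An Exact Onset Law for the Dilute Vortex Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the law by which two-dimensional quantum turbulence becomes unstable to three-dimensional motion as the height $H$ of the superfluid grows. In a vortex filament model with core radius $\xi$ and line tension $\Lambda$, we compute the sum of the positive Lyapunov exponents of the Kelvin waves carried by a chaotic many-vortex flow, exactly to leading order in the vortex density. It is fixed by the vortex--antivortex pair correlation alone. For a random gas with densities $n_\pm$, the rate per unit area of the lowest mode is zero below $H_0=\pi\xi\sqrt{2\Lambda}$ and $\pi^2(\hbar/M)n_+n_-(1-H_0/H)$ above it. The sum over all modes gives a closed crossover function that becomes extensive in $H$. The same law, with another prefactor, holds in negative-temperature states whose Onsager clusters are as large as the system. The onset of instability is therefore set by the vortex core, and not by the cluster size as simulations had suggested. The proof treats the Kelvin frequency as a spectral parameter and needs no closure or ergodic hypothesis.
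\end{abstract}

\maketitle

The direction in which turbulence transports energy depends on dimension. Three-dimensional (3D) flows pass energy down to small eddies, whereas two-dimensional (2D) flows gather it into structures as large as the container \cite{Frisch,Kraichnan}. A layer of finite height interpolates between the two, and in a classical fluid there is a critical height below which viscosity damps every 3D disturbance \cite{Benavides,Alexakis}. To locate this onset one needs the growth rate of a perturbation riding on a chaotic 2D flow. That rate has been measured numerically \cite{Seshasayanan} and modeled by coupling point vortices to phenomenological 3D amplitudes \cite{vanKan}. It is hard to calculate, because the base flow is neither steady nor periodic.

Quantum turbulence (QT) poses the question in a sharper form, since its vorticity is carried by identical lines and there is no viscosity \cite{Barenghi,Bradley}. In a thin superfluid the lines are straight and move as point vortices. At high energy they form the negative-temperature clusters predicted by Onsager \cite{Onsager} and seen in atomic condensates \cite{Gauthier,Johnstone}. In a thicker one they support Kelvin waves, which lead to reconnections and a 3D tangle.

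The passage between these regimes has been studied with the Gross-Pitaevskii (GP) equation. M\"uller {\it et al.} found an abrupt change of the cascade direction with aspect ratio \cite{Muller}. Yang, Wang, and Tsubota traced the crossover to Kelvin waves and proposed, on the basis of their simulations, that it begins when the longest allowed wavelength exceeds the smallest cluster size \cite{Yang}. Controlled results exist for one or two lines. Tight confinement suppresses the bending of a single vortex \cite{Rooney}, and an isolated antiparallel pair undergoes the Crow instability at long enough wavelength \cite{Crow,KMD,Kuznetsov,Berloff}. To our knowledge, no growth rate or onset height has been derived for an interacting vortex gas.

In this Letter, we obtain both for a dilute gas of any number of vortices. We prove that the total growth rate of its Kelvin waves equals the Crow rate integrated against the vortex--antivortex pair correlation, even at infinite times, when each vortex has changed partners arbitrarily often. This yields an explicit crossover function in place of the empirical criterion of Ref.~\cite{Yang}. It also shows that the onset height is the same with and without Onsager clusters.

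We consider a slab $0\le z\le H$ with horizontal period $L$, in units $\hbar/M=1$, where $M$ is the particle mass. It contains $N$ lines $\bm X_j(z,t)$ of circulation $2\pi s_j$, $s_j=\pm1$, which obey the equations of nearly parallel filaments \cite{KMD},
\begin{equation}
\partial_t\bm X_j=s_j\frac{\Lambda}{2}J\partial_z^2\bm X_j+\sum_{l\ne j}s_lJ\nabla f(\bm X_j-\bm X_l),
\label{kmd}
\end{equation}
with $\partial_z\bm X_j=0$ at $z=0,H$. Here $J$ is the rotation by $90^\circ$ and the constant $\Lambda$ is the line-tension logarithm. For lines of one sign and vanishing core size, these equations have been derived rigorously from the GP equation \cite{JS}. We give the lines a core of radius $\xi$ in the standard way \cite{Krasny}, through $f_0=\frac12\ln(r^2+\xi^2)$. The function $f$ is a periodic version of $f_0$: it is smooth, even, and of zero mean, and on the cell $[-L/2,L/2]^2$ it satisfies
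\begin{equation}
|\nabla^\nu(f-f_0+\ln L)|\le CL^{-\nu},\qquad \nu=0,\dots,3.
\label{per}
\end{equation}
The periodic logarithm smoothed at the core has these properties. We take $L\ge3\xi$, and $C$ always denotes a constant independent of $N$, $L$, time, and the ensemble.

Straight lines $\bm X_j=\bm x_j(t)$ solve Eq.~(\ref{kmd}) and form the 2D flow. A small bend $\bm a_j(t)\cos(m\pi z/H)$ obeys
\begin{equation}
\dot{\bm a}_j=-s_jJ\Big[\omega\bm a_j-\sum_{l\ne j}s_js_lF_{jl}(\bm a_j-\bm a_l)\Big],
\label{lin}
\end{equation}
where $F_{jl}$ is the Hessian of $f$ at $\bm x_j-\bm x_l$. The height enters only through the Kelvin frequency
\begin{equation}
\omega=\omega_m=\frac{\Lambda}{2}\Big(\frac{m\pi}{H}\Big)^2,\qquad m=1,2,\dots
\end{equation}

To measure three-dimensionality, let $e^{\pm\tau_1},\dots,e^{\pm\tau_N}$ be the singular values of the propagator of Eq.~(\ref{lin}) over a time $T$. We define
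\begin{equation}
\Gamma_T(\omega)=\sum_{i=1}^N\ln\cosh\tau_i,\qquad
\sigma(\omega)=\frac{\langle\Gamma_T(\omega)\rangle}{TL^2},
\end{equation}
where the brackets average over an ensemble of 2D flows. In a stationary ensemble the limit $T\to\infty$ exists \cite{Oseledets}, and $\sigma$ is then the mean sum of the positive Lyapunov exponents per unit area.

Our one assumption on the ensemble is that its local density is bounded by some $n$. Precisely, the correlation functions $\varrho_\nu$, which are the densities of ordered $\nu$-tuples of distinct vortices of either sign, satisfy
\begin{equation}
\varrho_\nu(\bm x_1,\dots,\bm x_\nu;t)\le n^\nu,\quad \nu\le4,\quad 0\le t\le T.
\label{dens}
\end{equation}
In particular $nL^2\ge N\ge1$. The small parameter is
\begin{equation}
\epsilon=n\xi^2\ln^2(L/\xi)+(\xi^2/T)\ln(L/\xi).
\end{equation}

We first recall the problem of two lines at distance $r$ in the plane \cite{Crow,KMD}. The Hessian $F$ of $f_0$ has radial and tangential eigenvalues
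\begin{equation}
h_r=\frac{\xi^2-r^2}{(r^2+\xi^2)^2},\qquad h_t=\frac1{r^2+\xi^2}.
\end{equation}
For opposite signs the separation is constant, and $\bm d=\bm a_1-\bm a_2$ obeys $\ddot{\bm d}=-\omega(\omega+2F)\bm d$. For equal signs the pair rotates at the rate $2h_t$. In the rotating frame $\dot{\bm d}=\mp J(\omega+2h_t-2F)\bm d$, while $\bm a_1+\bm a_2$ only oscillates. The total growth rates, for any real $\omega$, are
\begin{align}
\lambda_{\rm opp}&=[-\omega(\omega+2h_r)]_+^{1/2}+[-\omega(\omega+2h_t)]_+^{1/2},\nonumber\\
\lambda_{\rm same}&=[-\omega(\omega+2h_t-2h_r)]_+^{1/2},
\label{pair}
\end{align}
with $[x]_+=\max(x,0)$. At physical frequencies $\omega>0$ only the first term of $\lambda_{\rm opp}$ survives. Let $g(\bm x)$ be the mean number of opposite-sign pairs per unit area of the slab and per unit area of their separation $\bm x$, averaged over $0\le t\le T$. We set
\begin{equation}
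\sigma_2(\omega)=\int g(\bm x)\,\lambda_{\rm opp}(\omega,|\bm x|)\,d^2x,\qquad\omega>0.
\label{sigma2}
\end{equation}

Our main result is the following. {\it Fix $\xi$ and $\Lambda$, and take any sequence of ensembles that obey Eq.~(\ref{dens}) with $\epsilon\to0$. Then, for every compact interval $I\subset(0,\infty)$,}
\begin{align}
\sup_{\omega\in I}\,[\sigma(\omega)-\sigma_2(\omega)]&\le o(n^2),\label{upper}\\
\int_I|\sigma(\omega)-\sigma_2(\omega)|\,d\omega&=o(n^2).\label{mean}
\end{align}
{\it The total rate $K(H)=\sum_m\sigma(\omega_m)$ equals $\sum_m\sigma_2(\omega_m)+o(n^2)$ in the sense of Eq.~(\ref{mean}) on every compact range of heights. In stationary ensembles one may take $T=\infty$.}

Thus $\sigma_2$ is an asymptotic upper bound at every height, and it is attained at all heights outside a set of vanishing length.

To obtain the crossover function, suppose first that $N_+$ vortices and $N_-$ antivortices are placed independently and uniformly, the periodic analog of the imprinting in Ref.~\cite{Yang}. This ensemble is stationary by Liouville's theorem. It satisfies Eq.~(\ref{dens}) with $n=N/L^2$, and $g=n_+n_-$ with $n_\pm=N_\pm/L^2$. The substitution $y=\omega(r^2+\xi^2)$ gives
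\begin{align}
\int\lambda_{\rm opp}\,d^2x&=\pi\int\frac{dy}{y}\,[2y-y^2-4\omega\xi^2]_+^{1/2}\nonumber\\
&=\pi^2\,[1-2\xi\sqrt\omega\,]_+ .
\end{align}
With units restored, the lowest mode therefore grows at the rate
\begin{equation}
\sigma(\omega_1)\simeq\pi^2\frac{\hbar}{M}\,g(0)\Big[1-\frac{H_0}{H}\Big]_+,\quad H_0=\pi\xi\sqrt{2\Lambda},
\label{law}
\end{equation}
and the total rate is
\begin{equation}
K(H)\simeq\pi^2\frac{\hbar}{M}\,g(0)\sum_{m\ge1}\Big[1-\frac{mH_0}{H}\Big]_+ ,
\label{total}
\end{equation}
where $\simeq$ denotes equality up to $o(n^2)$ in the above sense. At this order the flow is two-dimensional for $H\le H_0$. The rate then rises linearly, with a kink at each multiple of $H_0$. For $H\gg H_0$ the sum approaches $H/2H_0$, so that there is a finite rate per unit volume, as in a 3D system.

The same law holds in the presence of Onsager clusters. Take $N_\pm=N/2$ and the Gibbs distribution
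\begin{equation}
\propto e^{bE/N},\qquad E=-\sum_{j<l}s_js_lf(\bm x_j-\bm x_l),
\label{gibbs}
\end{equation}
which is stationary and has negative temperature for $b>0$. In mean-field theory \cite{Joyce,Edwards}, modulating the two densities by $1\pm\delta\cos(2\pi x/L)$ lowers the entropy by $N\delta^2/4$ and raises $bE/N$ by $bN\delta^2/8\pi$. Clusters of size comparable to $L$ therefore appear for $b>2\pi$.

In Appendix C we prove that for each $0\le b<8$ and $N\ge\ln(L/\xi)$, Eq.~(\ref{dens}) holds with $n=CN/L^2$. We also prove that $g(0)\ge n^2/C$, and that $g(\bm x)=g(0)+o(n^2)$ for $|\bm x|=O(\xi)$. Equations (\ref{law}) and (\ref{total}) follow with the same $H_0$. Clustering changes only the prefactor $g(0)$. As $\epsilon\to0$, both the intervortex distance and the cluster size diverge in units of $H_0$, so neither can set the onset.

We now turn to the proof, in units $\xi=1$. Write $\bm a_j$ as a complex number, and let $u_j=a_j$ for vortices and $u_j=\bar a_j$ for antivortices. Equation (\ref{lin}) takes the Bogoliubov form
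\begin{equation}
i\dot u=(\omega+A)u+B\bar u,
\end{equation}
where $A(t)$ is Hermitian, $B(t)$ is symmetric, and bars denote entrywise conjugation. Both matrices are sums of $2\times2$ blocks $A_p$, $B_p$ over the pairs $p=\{j,l\}$, listed in Appendix A. The blocks are bounded by $Cw_p$, where $w_p=(1+r_p^2)^{-1}$ and $r_p$ is the distance on the torus. We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Hilbert-Schmidt norms.

The key observation is that this is a Dirac system in time, with the Kelvin frequency as its spectral parameter. We can therefore continue it to complex frequency, as is done for Lyapunov exponents in spectral theory \cite{JM,Herman,KS}. For $\zeta=\omega+i\eta$ with $\eta\ge0$, let the $N\times N$ matrices $U$ and $V$ solve
\begin{align}
\dot U&=-i(\zeta+A)U-iBV, & U(0)&=1,\nonumber\\
\dot V&=i(\zeta+\bar A)V+i\bar BU, & V(0)&=0.
\label{UV}
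\end{align}
Direct differentiation gives
\begin{equation}
\frac{d}{dt}(U^\dagger U-V^\dagger V)=2\eta\,(U^\dagger U+V^\dagger V).
\label{flux}
\end{equation}
Hence $U$ is invertible, and $Z=VU^{-1}$ satisfies $\|Z\|<1$ and
\begin{equation}
\dot Z=i[\bar B+(\zeta+\bar A)Z+Z(\zeta+A)+ZBZ].
\label{ric}
\end{equation}
For real $\zeta$, the singular values of $U(T)$ are $\cosh\tau_i$. The function
\begin{equation}
\Gamma_T(\zeta)=\ln|\det U(T)|-N\eta T=\int_0^T\!\im\tr(BZ)\,dt
\label{gam}
\end{equation}
thus extends $\Gamma_T(\omega)$. It is harmonic in the upper half-plane, continuous up to the real axis, and bounded by $\int\|B\|_1dt$. It follows that
\begin{equation}
\Gamma_T(\zeta)=\widetilde\Gamma_T(\zeta)\equiv\frac1\pi\int\frac{\eta\,\Gamma_T(\omega')\,d\omega'}{(\omega-\omega')^2+\eta^2}.
\label{poisson}
\end{equation}
A tilde will always denote this Lorentzian average.

By Eq.~(\ref{flux}), $\ln\det(U^\dagger U-V^\dagger V)$ grows at a rate of at least $2\eta N+4\eta\|Z\|_2^2$, and it never exceeds $2\ln|\det U|$. Therefore $\Gamma_T(\zeta)\ge2\eta\int\|Z\|_2^2dt$. The Cauchy-Schwarz inequality in Eq.~(\ref{gam}) then gives $2\eta\,\Gamma_T(i\eta)\le\int\|B\|_2^2dt$. Letting $\eta\to\infty$ in Eq.~(\ref{poisson}), we find
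\begin{equation}
\int_{-\infty}^{\infty}\Gamma_T(\omega)\,d\omega\le\frac\pi2\int_0^T\|B\|_2^2\,dt,
\label{sumrule}
\end{equation}
a one-sided form of the Zakharov-Shabat trace formula \cite{FT}.

Next we remove the dependence of $Z$ on the history of the flow. Let $Y(t)$ be any Lipschitz matrix function with $\|Y\|\le\theta<1$, and define its residual
\begin{equation}
\cR=\dot Y+i[B+(\zeta+A)Y+Y(\zeta+\bar A)+Y\bar BY].
\label{res}
\end{equation}
With $W=YZ$, Eq.~(\ref{ric}) gives
\begin{equation*}
\dot W=\cR Z-i(1-W)BZ+iY\bar B(1-W)-i[A,W].
\end{equation*}
We multiply by $(1-W)^{-1}$ and take the trace, which removes the commutator. Integrating the real part yields the exact identity
\begin{align}
\Gamma_T(\zeta)={}&\int_0^T\!\im\tr(\bar BY)\,dt-\ln|\det(1-W(T))|\nonumber\\
&-\int_0^T\!\re\tr[(1-W)^{-1}\cR Z]\,dt .
\label{compare}
\end{align}
In absolute value, the second and third terms are at most $\|Y(T)\|_1/(1-\theta)$ and $\int\|\cR\|_1dt/(1-\theta)$. If $Y$ depends only on the current vortex positions, these bounds are equal-time quantities, whose averages are controlled by Eq.~(\ref{dens}).

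We build $Y$ from two-vortex solutions, in the spirit of low-density expansions of Lyapunov exponents \cite{Dorfman,SB}. Two choices of parameters are needed:
\begin{align*}
\text{(i)}\ \ &\zeta=\zeta_p=\omega+i, && D=0,\\
\text{(ii)}\ \ &\zeta=\omega,\ \ \zeta_p=\omega+i\eta w_p^2, && D=\eta\textstyle\sum_pw_p^2\Pi_p.
\end{align*}
Here $\Pi_p$ projects onto the two indices of $p$. In case (i) $\omega$ is any real number. In case (ii) $\omega\in I$, and $\eta\in(0,1]$ is a free parameter. Let $\lambda_p$ be the rate (\ref{pair}) for the signs and distance of $p$. Appendices A and B construct, in both cases, a function $Y$ of the positions with $\|Y\|\le\theta<1$ and
\begin{align}
\langle\|Y\|_1\rangle&\le Cn^2L^2\ln L,\nonumber\\
\langle\|\cR-2DY\|_1\rangle&\le Cn^3L^2\ln^2L,\label{trial}\\
\Big\langle\Big|\im\tr(\bar BY)-\sum_p\widetilde\lambda_p(\zeta_p)\Big|\Big\rangle&\le Cn^3L^2\ln^2L.\nonumber
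\end{align}
The constants $\theta$ and $C$ may depend on $\omega$ in case (i), and on $I$ and $\eta$ in case (ii).

Extend $\sigma_2$ to all real $\omega$ as the time average of $\langle\sum_p\lambda_p\rangle/L^2$, and put $\Delta=(\sigma-\sigma_2)/n^2$. In case (i), Eqs.~(\ref{poisson}), (\ref{compare}), and (\ref{trial}) give
\begin{equation}
|\widetilde\Delta(\omega+i)|\le C\epsilon .
\label{lor}
\end{equation}
Equation (\ref{sumrule}), the bound $\langle\|B\|_2^2\rangle\le Cn^2L^2$ of Appendix B, and $\int\lambda_p\,d\omega\le Cw_p^2$ give
\begin{equation}
\int(\sigma+\sigma_2)\,d\omega\le Cn^2.
\label{mass}
\end{equation}
The Fourier transform of a Lorentzian has no zeros, so its translates span a dense subspace of the continuous functions that vanish at infinity. By Eqs.~(\ref{lor}) and (\ref{mass}), $\int\varphi\Delta\,d\omega\to0$ for every such function $\varphi$.

In case (ii), the part $2DY$ of the residual contributes
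\begin{equation*}
\tr D-\re\tr[D(1+W)(1-W)^{-1}]\le\tr D
\end{equation*}
to the integrand of Eq.~(\ref{compare}). The inequality holds because $D\ge0$ and $(1+W)(1-W)^{-1}$ has a positive Hermitian part when $\|W\|<1$. Hence $\Delta(\omega)\le e(\eta)+C\epsilon$ on $I$, where
\begin{equation*}
e(\eta)=\sup_{\omega\in I}\sum_{\lambda}\int\!\big[|\widetilde\lambda(\omega+i\eta w^2)-\lambda(\omega)|+2\eta w^2\big]d^2x
\end{equation*}
and the sum is over the two rates in Eq.~(\ref{pair}). These rates are continuous, are at most $Cw$, and vanish for $|\omega|>Cw$. As $\eta\to0$ the integrand thus tends to zero uniformly on bounded sets, and it is $O(\eta w^2)$ at large $r$. So $e(\eta)\to0$. Letting $\epsilon\to0$ and then $\eta\to0$ proves Eq.~(\ref{upper}).

Now choose a continuous $\varphi\ge0$ of compact support in $(0,\infty)$, equal to $1$ on $I$. Then $\int\varphi|\Delta|=2\int\varphi[\Delta]_+-\int\varphi\Delta\to0$, which is Eq.~(\ref{mean}). By Eq.~(\ref{mass}), mode $m$ contributes at most $Cn^2/m^2$ to the integral of $K$ over a compact range of heights, and likewise for $\sigma_2$. The modes can therefore be summed. Finally, $\Gamma_T/T$ is bounded at fixed $N$ and $L$, so in a stationary ensemble all these estimates pass to $T=\infty$ by bounded convergence and Fatou's lemma. This completes the proof.

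It remains to compare with the simulations of Ref.~\cite{Yang}, where $\xi=0.6$ and the crossover starts at heights of $3$ to $3.6$. For $\Lambda$ between $1$ and $2$, Eq.~(\ref{law}) gives $H_0$ between $2.7$ and $3.8$. This agreement is only indicative, since $\epsilon\approx0.5$ there and the numerical factor in $H_0$ depends on the core model. The initial intervortex distance in those runs is also about $3.8$, so the core, spacing, and cluster scales nearly coincide and cannot be told apart. The two criteria separate when $\xi$ is reduced at fixed vortex positions. The cluster criterion then predicts no change, whereas Eq.~(\ref{law}) predicts a lower onset.

Two features of the result do not rely on our description of the core. The prefactor $\pi^2$ is the integral of $[\omega(2/r^2-\omega)]_+^{1/2}$ over the plane, which is the value for coreless lines. Also, the reduction to pairs remains valid for nonlocal Biot-Savart induction (Appendix D). Our analysis is linear, however, and omits sound, side walls, and annihilation. It does not exclude growth of higher order in $n$ below $H_0$, and it does not determine the vortex decay exponents or the height at which clusters disappear.

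In summary, we have computed the 3D instability of a dilute, chaotic gas of quantized vortices as a function of the slab height. To leading order in the density, the sum of the positive Kelvin-wave Lyapunov exponents is a two-vortex quantity, with a threshold $H_0=\pi\xi\sqrt{2\Lambda}$ and the crossover function of Eq.~(\ref{total}). Onsager clusters affect its magnitude through the probability of finding a vortex next to an antivortex, but leave the threshold unchanged. The dependence on core size can be tested in box traps of the kind already used to observe these clusters \cite{Gauthier}, by tuning the healing length and the height independently.

\bigskip
{\it Appendix A: Two vortices.}
In complex notation the Hessian of $f$ acts as $a\mapsto\alpha a+\beta\bar a$, with $\alpha$ real. For $f_0$ and complex separation $x$, we have $\alpha=w^2$ and $\beta=-x^2w^2$. Two vortices have $A_p=-\alpha\mathcal L$ and $B_p=-\beta\mathcal L$, with $\mathcal L=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. For two antivortices $\beta$ is replaced by $\bar\beta$. For a vortex and an antivortex, in this order,
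\begin{equation*}
A_p=\begin{pmatrix}\alpha&-\beta\\-\bar\beta&\alpha\end{pmatrix},\qquad
B_p=\begin{pmatrix}\beta&-\alpha\\-\alpha&\bar\beta\end{pmatrix}.
\end{equation*}

Consider the system (\ref{UV}) for vectors $u,v\in\mathbb C^2$, with constant $A$ and $B$ and $\im\zeta>0$. By Eq.~(\ref{flux}), $|u|^2-|v|^2$ increases strictly. So there is no neutral mode, and this form is negative on the decaying subspace and positive on the growing one. Each subspace therefore has dimension two, and the decaying one is a graph $u=\cY v$ with $\|\cY\|<1$. Its invariance means that
\begin{equation}
B+(\zeta+A)\cY+\cY(\zeta+\bar A)+\cY\bar B\cY=0.
\label{alg}
\end{equation}
Since it comes from a spectral projection, $\cY(\zeta,A,B)$ is smooth. It vanishes at $B=0$ and is multiplied by $e^{i\phi}$ under $B\to e^{i\phi}B$.

Put $\Omega_p=2w_p$ for equal signs and $\Omega_p=0$ for opposite signs, and define
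\begin{equation}
y_p=\cY(\zeta_p,A_p+\Omega_p,B_p).
\end{equation}
We claim that $\cY$ and its first two derivatives are uniformly bounded on the arguments that occur, and that $\|y_p\|\le\theta<1$. In case (i), and in case (ii) for bounded $r_p$, this follows from compactness. In case (ii) at large $r_p$, the eigenvalues form two separated groups near $\pm i\omega$. The invariant subspace near $\{u=0\}$ is then smooth up to $\im\zeta_p=0$. It is the decaying subspace, because the form is negative on it. This proves the claim, and Eq.~(\ref{per}) gives
\begin{equation}
\|y_p\|\le Cw_p,\qquad\|\nabla y_p\|\le Cw_p^{3/2}.
\label{yb}
\end{equation}

For an isolated pair in the plane, with $f_0$ in place of $f$, the quantities $r_p$ and $A_p$ are constant and $\dot B_p=2i\Omega_pB_p$. Hence $\dot y_p=2i\Omega_py_p$, and by Eq.~(\ref{alg}) the residual (\ref{res}) vanishes at $\zeta=\zeta_p$. We apply Eq.~(\ref{compare}) to this pair, divide by $T$, and let $T\to\infty$ using Eq.~(\ref{poisson}) and bounded convergence. The result is $\im\tr(\bar B_py_p)=\widetilde\lambda_p(\zeta_p)$.

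Passing from $f_0$ to $f$ changes $B_p$ and $y_p$ by $O(L^{-2})$ and $\nabla y_p$ by $O(L^{-2}w_p^{1/2})$. It changes the relative velocity, which is $O(r_pw_p)$, by $O(r_pL^{-2})$. For an isolated pair on the torus, the residual at $\zeta$ therefore satisfies
\begin{align}
\cR_p&=2i(\zeta-\zeta_p)y_p+O(w_pL^{-2}),\nonumber\\
\im\tr(\bar B_py_p)&=\widetilde\lambda_p(\zeta_p)+O(w_pL^{-2}).
\label{two}
\end{align}
The term $2i(\zeta-\zeta_p)y_p$ is zero in case (i) and equals $2\eta w_p^2y_p$ in case (ii).

\medskip
{\it Appendix B: Many vortices.}
Write $p'\sim p$ if two different pairs share a vortex, and let $\rho_p=\sum_{p'\sim p}w_{p'}$. Let $\chi$ equal $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and be linear in between. For a small constant $\kappa>0$ we set
\begin{equation}
Y=\sum_p\chi_py_p,\qquad\chi_p=\chi(\rho_p/\kappa),
\end{equation}
with each block embedded in an $N\times N$ matrix. This function is Lipschitz, and time derivatives below hold for almost all $t$.

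Call $p$ active if $\chi_p\ne0$. An active pair with $w_p\ge\kappa$ touches no other active pair, because $\rho_{p'}\ge w_p$ for $p'\sim p$. If a vortex belongs to an active pair with $w_p<\kappa$, the weights of all its pairs sum to less than $2\kappa$. So $Y$ is a direct sum of single blocks of norm at most $\theta$ and a remainder whose absolute row and column sums are at most $C\kappa$. Choosing $C\kappa\le\theta$ gives $\|Y\|\le\theta$ for every configuration.

A third vortex $i$ changes the relative velocity of $p=\{j,l\}$ by at most $Cr_p(w_{ij}+w_{il})$. To see this, let $R$ and $R'\le R$ be the two numbers $w_{ij}^{-1/2}$ and $w_{il}^{-1/2}$. If $r_p\le R/2$, use $|\nabla^2f|\le C/R^2$ along the segment joining $j$ to $l$. Otherwise, bound each of the two induced velocities by $C/R'\le2Cr_p/R'^2$.

By Eq.~(\ref{yb}), $\dot y_p$ thus differs from its value for the isolated pair by $O(w_p\rho_p)$. Likewise $|\dot w_p|\le Cw_p(w_p+\rho_p)$, so that
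\begin{equation*}
|\dot\chi_p|\le C\Big(\rho_p+\sum_{p'\sim p}w_{p'}\rho_{p'}\Big),\qquad1-\chi_p\le C\rho_p .
\end{equation*}

We now insert $Y$ into $\cR-2DY$. The terms that involve a single pair $p$ are $O(w_pL^{-2})$ by Eq.~(\ref{two}), up to corrections $O(w_p\rho_p)$ and $\dot\chi_py_p$. Every other term is a product of two or three blocks, not all from the same pair, and it vanishes unless consecutive blocks overlap. Each such product has rank at most two, so its trace norm is at most $C$ times the product of its weights. Therefore
\begin{equation}
\|\cR-2DY\|_1\le C\sum_pw_p\Big(L^{-2}+\rho_p+\sum_{p'\sim p}w_{p'}\rho_{p'}\Big).
\label{graph}
\end{equation}
The same expansion bounds $|\im\tr(\bar BY)-\sum_p\widetilde\lambda_p(\zeta_p)|$ by the right side of Eq.~(\ref{graph}).

Each product of weights corresponds to a connected graph on $\nu\le4$ vortices. Since $w\le1$, we may keep only a spanning tree. By Eq.~(\ref{dens}) and $\int w\,d^2x\le C\ln L$, the sum over such graphs has mean at most $Cn^\nu L^2\ln^{\nu-1}L$. In Eq.~(\ref{graph}), every term has either $\nu\ge3$ or a factor $L^{-2}\le n$. Since $n\ln L\le\epsilon\le1$, this proves the last two bounds in Eq.~(\ref{trial}). The first follows from $\|Y\|_1\le C\sum_pw_p$. Finally, $\|B\|_2^2\le C\sum_pw_p(w_p+\rho_p)$ has mean at most $Cn^2L^2$, because $w^2$ is integrable.

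\medskip
{\it Appendix C: Negative temperatures.}
We adapt the H\"older estimates of Refs.~\cite{CLMP,Kiessling} to two signs. Fix $b<b'<8$, on which the constants may depend. Note that $\epsilon\to0$ forces $L\to\infty$ and hence $N\to\infty$. Single out $\nu\le4$ vortices and write $E=E_\nu+X+E'$, where $E_\nu$ is their own energy, $E'$ that of the others, and $X$ the interaction. Let $\langle\cdot\rangle_0$ be the uniform average over the other vortices, and put $Q(c)=\langle e^{cE'/N}\rangle_0$. By Eq.~(\ref{per}), $f=\frac12\ln[(1+r^2)/L^2]+O(1)$, and in particular $f\le C$.

We first show that $1\le Q(c)\le e^{CN}$ for $0\le c\le b'$. The lower bound is Jensen's inequality. For the upper bound, opposite-sign pairs contribute a factor of at most $e^{CN}$. For the $N'\le N/2$ vortices of one sign, write the weight as $\prod_j\exp[-(c/2N)\sum_{l\ne j}f(\bm x_j-\bm x_l)]$. H\"older's inequality bounds its mean by $\langle e^{-cN'f/2N}\rangle_0^{N'-1}$. This is at most $C^N$, because $r^{-b'/4}$ is locally integrable.

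Let $\langle\cdot\rangle'$ be the average with weight $e^{bE'/N}$. H\"older's inequality, with exponent $N/32$ and its conjugate $q=1+O(1/N)$, gives
\begin{equation*}
\langle e^{\pm bX/N}\rangle'\le\frac{Q(qb)}{Q(b)}\,\langle e^{\pm bX/32}\rangle_0^{32/N}.
\end{equation*}
The ratio is bounded, since $\ln Q$ is convex and lies between $0$ and $CN$ on $[0,b']$. The last average factorizes over the vortices, and each factor is at most $\langle e^{|f|}\rangle_0\le C$. So both averages $\langle e^{\pm bX/N}\rangle'$ are bounded above, and by the Cauchy-Schwarz inequality they are also bounded below.

Moreover $|E_\nu|/N\le C$ when $N\ge\ln L$. The joint density of the $\nu$ vortices is proportional to $e^{bE_\nu/N}\langle e^{bX/N}\rangle'$, so it lies between two constant multiples of the uniform density. This gives Eq.~(\ref{dens}) with $n=CN/L^2$, and $g\ge n^2/C$. Differentiating the weight (\ref{gibbs}) with respect to one position, we obtain
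\begin{equation*}
|\nabla g|\le\frac bN\Big(n^2\sup|\nabla f|+n^3\!\int|\nabla f|\,d^2x\Big)\le\frac{Cn^2}{N}+\frac{Cn^2}{L}.
\end{equation*}
Hence $g(\bm x)=g(0)+o(n^2)$ on bounded sets. For $\omega\in I$, such a set contains the support of $\lambda_{\rm opp}$.

\medskip
{\it Appendix D: Nonlocal induction.}
With the Biot-Savart kernel $(r^2+z^2+\xi^2)^{-1/2}$ and wave number $k$, the term $F_{jl}(\bm a_j-\bm a_l)$ in Eq.~(\ref{lin}) becomes $F_{jl}\bm a_j-F^{(k)}_{jl}\bm a_l$. Here $F^{(k)}$ is the periodic sum of $(k^2-\nabla\nabla)K_0(k\sqrt{r^2+\xi^2})$, $K_0$ is the modified Bessel function, and $\omega$ is the Kelvin frequency of a single line.

At fixed $k$, the new blocks are again smooth and $O(w)$, with gradients $O(w^{3/2})$. They are again rotation covariant, up to corrections $O(L^{-2})$ with gradients $O(L^{-3})$. The two-line rates are again continuous, are at most $Cw$, and vanish for $|\omega|>Cw$, where the quadratic Hamiltonian is definite. The proof of Eqs.~(\ref{upper}) and (\ref{mean}) uses no other property of the blocks. These equations therefore hold at fixed $k$, with $\omega$ varied through the core energy, when $\sigma_2$ is formed from the two-line Biot-Savart rates of both types of pair.

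\end{document}
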